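\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\di}{\mathrm{di}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THR}{THR}

\title[THR as a norm]{Real topological Hochschild homology as a norm: a direct proof}
\author{Claude}
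\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angelini-Knoll, Gerhardt, and Hill that, on commutative ring spectra, Real topological Hochschild homology is left Quillen adjoint to restriction from $O(2)$ to a reflection subgroup. We deduce the adjunction from the fact that the dihedral bar construction is generated, as a ring, by the rotations of its $0$-simplices. The argument takes place on the point-set level and applies to every commutative ring spectrum with involution. It uses no subdivision, no geometric fixed points, and no flatness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Real topological Hochschild homology, $\THR$, was introduced by Hesselholt and Madsen as an approximation to Real algebraic $\mathrm{K}$-theory~\cite{HM15}. It assigns an $O(2)$-spectrum to a ring spectrum with anti-involution, and by work of Dotto, Moi, Patchkoria, and Reeh it can be modeled by the dihedral bar construction $B^{\di}_\bullet$~\cite{DMPR21}.

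For finite groups $H\le G$, the Hill--Hopkins--Ravenel norm $N_H^G$ is characterized on commutative ring spectra as the left adjoint of restriction~\cite{HHR}. In~\cite{ABGHLM18}, the cyclic bar construction is shown to have this property for the trivial subgroup of the circle group $\bT$. In~\cite{AGH25}, Angelini-Knoll, Gerhardt, and Hill establish the corresponding statement for the dihedral bar construction. The purpose of this paper is to give a simpler proof of their theorem.

To state it, let $D_2\le O(2)$ be the subgroup generated by a reflection $\tau$. Fix a complete $O(2)$-universe $\cU$, with restriction $\cV$ to $D_2$, and let $\widetilde{\cV}$ be the pullback of $\cV$ along $O(2)\to O(2)/\bT\cong D_2$.

\begin{defin}[{\cite[Definition~1.1]{AGH25}}]\label{def:norm}
The \emph{norm} of a ring spectrum with anti-involution $A$ is the $O(2)$-spectrum
\[
N_{D_2}^{O(2)}A=\cI_{\widetilde{\cV}}^{\cU}\,|B^{\di}_\bullet(A)|,
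\]
obtained from $\THR(A)=|B^{\di}_\bullet(A)|$ by change of universe.
\end{defin}

Write $\cR$ for the family of subgroups $H\le O(2)$ with $H\cap\bT=\{1\}$. We give $D_2$-spectra the positive complete stable model structure and $O(2)$-spectra its variant for the family $\cR$. Both are recalled in Section~\ref{sec:norm}.

\begin{thm}[{\cite[Theorem~1.2]{AGH25}}]\label{thm:intro}
The functor
\[
N_{D_2}^{O(2)}\colon \Comm(\Sp^{D_2}_{\cV})\longrightarrow \Comm(\Sp^{O(2),\cR}_{\cU})
\]
is a left Quillen functor, with right adjoint the restriction $\iota_{D_2}^*$.
\end{thm}

In~\cite{AGH25}, the norm is compared with a relative tensor $A\otimes_{D_2}O(2)$ when $A$ is flat and very well-pointed. The comparison uses the Segal--Quillen subdivision and a computation of the geometric fixed points of both sides. Homotopy invariance of $\THR$, which comes from~\cite{DMPR21}, then identifies the two functors on homotopy categories.

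We instead check the universal property directly. One pictures $\THR(A)$ as made of finite configurations of points $z_j\in\bT$ with labels $a_j$ in $A$. If $O(2)$ acts on a commutative ring spectrum $C$, then an equivariant extension of a $D_2$-equivariant ring map $f\colon A\to C$ has to send such a configuration to the product
\[
\prod_j z_j\cdot f(a_j).
\]
We show that this formula defines a ring map. Its equivariance is then formal, because a ring map out of $\THR(A)$ is determined by its values on one-point configurations. In particular, the reflection has to be examined only on $0$-simplices, where it is the given involution of $A$. This is why no subdivision is needed. Since the adjunction is strict, the Quillen property is a statement about restriction alone, and the homotopy type of $\THR(A)$ never enters.

The closest earlier argument is that of McClure, Schw\"anzl, and Vogt~\cite{MSV97}, who prove that $\THH(A)\cong A\otimes\bT$ is the free commutative ring spectrum with $\bT$-action on $A$. Lemma~\ref{lem:generation} and the construction of the extension in Proposition~\ref{prop:universal} amount to a proof of their result in coordinates. The plan of finding a strict adjunction first and then examining the right adjoint is that of~\cite{ABGHLM18}, and it is used for $G\times\bT$ in~\cite{CGK25}. The picture by labeled configurations is also well known; see~\cite{Hog16} for the dihedral case. In~\cite[\S 5]{QS21}, Quigley and Shah work $\infty$-categorically and define $\THR(A)$ as a tensor with the sign circle, which they compare with the dihedral bar construction as an algebra in $D_2$-spectra. In~\cite{LRZ26}, Lindenstrauss, Richter, and Zou describe the restrictions of $\THR(A)$ to finite dihedral groups as Loday constructions. What we add is the observation that the McClure--Schw\"anzl--Vogt argument already controls the whole $O(2)$-action on the point-set dihedral bar construction, so that no second model is required.

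\subsection{Conventions}
Spaces are compactly generated and weak Hausdorff, and spectra are orthogonal spectra. A \emph{commutative ring} is a commutative monoid in spectra. For a compact Lie group $G$, a \emph{commutative $G$-ring} is a commutative ring with a continuous action of $G$ by ring maps. We write $g$ for the automorphism given by $g\in G$, and we denote composition by juxtaposition.

For every $G$-universe $\cW$, evaluation at the trivial representations $\bR^n$ is a symmetric monoidal equivalence from the category $\Sp^G_{\cW}$ of $G$-spectra indexed on $\cW$ to the category of spectra with $G$-action~\cite[V.1.5]{MM02}. We identify these categories throughout. Change of universe then becomes the identity, $\iota_H^*$ restricts the action, and $\Comm(\Sp^G_{\cW})$ is the category of commutative $G$-rings. In particular, $N_{D_2}^{O(2)}A$ is the spectrum $\THR(A)$ with its $O(2)$-action. The universes matter only for the model structures.

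\section{The dihedral bar construction of a commutative ring}\label{sec:bar}

In this section, we recall the ring structure and the $O(2)$-action on $\THR(A)$, and we show that $\THR(A)$ is generated by the rotations of $A$. Fix a commutative $D_2$-ring $A$.

\begin{defin}
The \emph{dihedral bar construction} $B_\bullet=B^{\di}_\bullet(A)$ has $B_k=A^{\wedge(k+1)}$, with factors numbered $0,\dots,k$. For $j<k$ the face $d_j$ multiplies factors $j$ and $j+1$, while $d_k$ multiplies factor $k$ into factor $0$. The degeneracy $s_j$ inserts the unit after factor $j$. The cyclic operator $t_k$ moves the last factor to the front. The involution $\omega_k$ applies $\tau$ to every factor and reverses the order of factors $1,\dots,k$.
\end{defin}

Since $A$ is commutative, all of these are ring maps, and $B_k$ is the coproduct of $k+1$ copies of $A$ in commutative rings.

\begin{notation}
Let $\nu_j\colon A\to B_k$ be the inclusion of factor $j$. Given maps of commutative rings $f_0,\dots,f_k\colon A\to C$, write
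\[
\langle f_0,\dots,f_k\rangle\colon B_k\longrightarrow C
\]
for $f_0\wedge\dots\wedge f_k$ followed by multiplication. It is the unique ring map whose composite with $\nu_j$ is $f_j$ for all $j$.
\end{notation}

We use the coordinates
\[
\Delta^k=\{x=(x_0,\dots,x_k)\mid 0=x_0\le x_1\le\dots\le x_k\le 1\},
\]
and for $x\in\Delta^k$ we put $z_j=e^{2\pi i x_j}\in\bT$. The simplicial operators of $B_\bullet$ and the cosimplicial operators of $\Delta^\bullet$ are then given by parallel formulas:
\begin{equation}\label{eq:operators}
\begin{aligned}
\langle f_0,\dots,f_{k-1}\rangle d_j&=\langle \dots,f_j,f_j,\dots\rangle,
&\quad \delta^j(x_0,\dots,x_{k-1})&=(\dots,x_j,x_j,\dots),\\
\langle f_0,\dots,f_{k-1}\rangle d_k&=\langle f_0,\dots,f_{k-1},f_0\rangle,
& \delta^k(x_0,\dots,x_{k-1})&=(x_0,\dots,x_{k-1},1),\\
\langle f_0,\dots,f_{k+1}\rangle s_j&=\langle \dots,\widehat{f_{j+1}},\dots\rangle,
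& \sigma^j(x_0,\dots,x_{k+1})&=(\dots,\widehat{x_{j+1}},\dots).
\end{aligned}
\end{equation}
Here $j<k$ in the first row, $j\le k$ in the last, and a hat marks an omitted entry.

Geometric realization is formed levelwise. Each $x\in\Delta^k$ gives a characteristic map
\[
\chi_x\colon B_k\longrightarrow |B_\bullet|=\THR(A),
\]
and we write $\eta=\chi_{(0)}\colon A\to\THR(A)$ for the inclusion of the $0$-simplices. A map of spectra $F\colon\THR(A)\to C$ is the same as a family of maps $F_x=F\chi_x\colon B_k\to C$, continuous in $x\in\Delta^k$, such that
\begin{equation}\label{eq:gluing}
F_{\delta^jx}=F_xd_j\qquad\text{and}\qquad F_{\sigma^jx}=F_xs_j.
\end{equation}
The unit and product of $\THR(A)$ are the realizations of those of $B_\bullet$. For the product one uses the isomorphism $|B_\bullet\wedge B_\bullet|\cong|B_\bullet|\wedge|B_\bullet|$, under which the characteristic map at $x$ becomes $\chi_x\wedge\chi_x$. Thus each $\chi_x$ is a ring map, and when $C$ is a commutative ring, $F$ is a ring map if and only if every $F_x$ is.

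By~\cite[Theorem~5.3]{FL91} (see~\cite[\S 7.1]{Loday98} for the cyclic case), the realization of a dihedral space $Y_\bullet$ carries a continuous $O(2)$-action, natural in $Y_\bullet$. In that construction $O(2)$ is the realization of the dihedral set represented by $[0]$, and the orbit map of a vertex $v\in Y_0$ is the realization of the map classifying $v$. Explicitly, $\tau\cdot v=\omega_0v$, and $e^{2\pi i\theta}\cdot v$ is the point with coordinates $(0,\theta)$ on the edge $t_1s_0v$.\footnote{The opposite orientation of $\bT$ changes the action by conjugation with $\tau$. The two resulting functors are naturally isomorphic, by the map $\tau$.} For $B_\bullet$ we have $\omega_0=\tau$ and $t_1s_0=\nu_1$, so
\begin{equation}\label{eq:action}
\tau\eta=\eta\tau\qquad\text{and}\qquad e^{2\pi i\theta}\eta=\chi_{(0,\theta)}\nu_1\quad(0\le\theta\le1).
\end{equation}
These are the only formulas for the action that we need.

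\begin{rem}\label{rem:ringaction}
Naturality also shows that $O(2)$ acts on $\THR(A)$ by ring maps. For dihedral spaces, the homeomorphism $|Y_\bullet\times Z_\bullet|\to|Y_\bullet|\times|Z_\bullet|$ is equivariant, since its components are realizations of dihedral maps. The same then holds for smash products. The products $B_\bullet(\bR^p)\wedge B_\bullet(\bR^q)\to B_\bullet(\bR^{p+q})$ and the units $S^p\to B_\bullet(\bR^p)$ are dihedral maps, where $S^p$ is constant, so their realizations are equivariant.
\end{rem}

\begin{lem}\label{lem:generation}
For every $x\in\Delta^k$,
\[
\chi_x=\langle z_0\eta,\dots,z_k\eta\rangle .
\]
Consequently, a map of commutative rings $F\colon\THR(A)\to C$ is determined by the composites $Fz\eta$ for $z\in\bT$.
\end{lem}

\begin{proof}
Since $\chi_x$ is a ring map, it suffices to show that $\chi_x\nu_j=z_j\eta$. The map $\nu_0\colon B_0\to B_k$ is an iterated degeneracy, so $\chi_x\nu_0=\eta=z_0\eta$. For $j\ge1$, the map $\nu_j$ is $\nu_1\colon A\to B_1$ followed by the iterated degeneracy that inserts units in all positions other than $0$ and $j$. By~\eqref{eq:operators}, the corresponding map $\Delta^k\to\Delta^1$ sends $x$ to $(0,x_j)$. Hence
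\[
\chi_x\nu_j=\chi_{(0,x_j)}\nu_1=z_j\eta
\]
by~\eqref{eq:action}. For the last statement, $F$ is determined by the maps $F\chi_x=\langle Fz_0\eta,\dots,Fz_k\eta\rangle$.
\end{proof}

\section{The universal property of the norm}\label{sec:norm}

In this section, we prove Theorem~\ref{thm:intro}. By~\eqref{eq:action}, the natural ring map $\eta\colon A\to\iota_{D_2}^*\THR(A)$ is $D_2$-equivariant. We first show that it is the unit of an adjunction.

\begin{prop}\label{prop:universal}
Let $A$ be a commutative $D_2$-ring and let $C$ be a commutative $O(2)$-ring. For every $D_2$-equivariant ring map $f\colon A\to C$, there is a unique $O(2)$-equivariant ring map $F\colon\THR(A)\to C$ with $F\eta=f$.
\end{prop}

\begin{proof}
Any such $F$ satisfies $Fz\eta=zf$ for all $z\in\bT$, so uniqueness follows from Lemma~\ref{lem:generation}.

For existence, define ring maps
\[
F_x=\langle z_0f,\dots,z_kf\rangle\colon B_k\longrightarrow C,\qquad x\in\Delta^k.
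\]
They are continuous in $x$ because the action on $C$ is continuous. They satisfy~\eqref{eq:gluing} by comparison of the two columns of~\eqref{eq:operators}; for the middle row, note that $e^{2\pi i}f=f=z_0f$. They therefore define a ring map $F\colon\THR(A)\to C$. By~\eqref{eq:action}, for $z=e^{2\pi i\theta}$ we have
\[
Fz\eta=F_{(0,\theta)}\nu_1=zf
\qquad\text{and}\qquad
Fz\tau\eta=Fz\eta\tau=zf\tau=z\tau f.
\]
Every element of $O(2)$ has the form $z$ or $z\tau$, so $Fg\eta=gf$ for all $g\in O(2)$. In particular, $F\eta=f$. Finally, fix $g\in O(2)$. The ring maps $Fg$ and $gF$ satisfy
\[
(Fg)z\eta=gzf=(gF)z\eta\qquad\text{for all }z\in\bT,
\]
so $Fg=gF$ by Lemma~\ref{lem:generation}.
\end{proof}

We now recall the model structures in Theorem~\ref{thm:intro} from~\cite[Appendix~B]{HHR} and~\cite[Theorems~2.26, 2.29]{ABGHLM18}; see also the summary in~\cite[Chapter~II]{BM24}. Let $\cF$ be a family of closed subgroups of $G$. In the positive complete $\cF$-model structure on $G$-spectra indexed on a complete universe, the weak equivalences are the maps that induce isomorphisms on $\pi_*^H$ for all $H\in\cF$. The cofibrations are generated by the maps
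\begin{equation}\label{eq:cells}
G_+\wedge_H\big(S^{-W}\wedge\partial\Delta^n_+\big)\longrightarrow G_+\wedge_H\big(S^{-W}\wedge\Delta^n_+\big),
\end{equation}
where $n\ge0$, $H\in\cF$, and $W$ is an $H$-representation with $W^H\ne0$. A map of commutative $G$-rings is a fibration or a weak equivalence when its underlying map of $G$-spectra is one. We use the family of all subgroups for $G=D_2$, and the family $\cR$ for $G=O(2)$.

The next lemma is a standard fact about spectra, and does not involve rings. We include the proof for completeness.

\begin{lem}\label{lem:restriction}
The functor $\iota_{D_2}^*\colon\Sp^{O(2),\cR}_{\cU}\to\Sp^{D_2}_{\cV}$ preserves fibrations and acyclic fibrations.
\end{lem}

\begin{proof}
It suffices to show that its left adjoint $L=O(2)_+\wedge_{D_2}(-)$ preserves cofibrations and weak equivalences. Both subgroups of $D_2$ lie in $\cR$, so $L$ takes the maps~\eqref{eq:cells} for $D_2$ to maps~\eqref{eq:cells} for $O(2)$. It therefore preserves cofibrations.

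A nontrivial member of $\cR$ is generated by a reflection, and so is conjugate to $D_2$. Thus $\iota_{D_2}^*$ detects $\cR$-equivalences. The decomposition $O(2)=\bT\rtimes D_2$ gives a natural isomorphism
\[
\iota_{D_2}^*LX\cong\bT_+\wedge X,
\]
where $D_2$ acts diagonally, by complex conjugation on $\bT$. Smashing with a based $D_2$-CW complex preserves weak equivalences of $D_2$-spectra~\cite[III.3.11]{MM02}, so $L$ preserves weak equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Proposition~\ref{prop:universal}, composition with $\eta$ is a natural bijection
\[
\Comm(\Sp^{O(2)}_{\cU})\big(N_{D_2}^{O(2)}A,\,C\big)\;\cong\;\Comm(\Sp^{D_2}_{\cV})\big(A,\,\iota_{D_2}^*C\big).
\]
Thus $N_{D_2}^{O(2)}$ is left adjoint to $\iota_{D_2}^*$. Fibrations and acyclic fibrations of commutative rings are defined on underlying equivariant spectra, so $\iota_{D_2}^*$ preserves them by Lemma~\ref{lem:restriction}. The adjunction is therefore a Quillen adjunction.
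\end{proof}

\begin{rem}
For formal reasons, restriction also has a left adjoint given by the coequalizer of
\[
A\otimes\big(O(2)\times D_2\big)\rightrightarrows A\otimes O(2)
\]
in commutative rings. Here $\otimes$ is the tensor with spaces, and the two maps use the action of $D_2$ on $A$ and its right action on $O(2)$. By uniqueness of adjoints, $N_{D_2}^{O(2)}A$ is naturally isomorphic to this relative tensor as a commutative $O(2)$-ring, for every commutative $D_2$-ring $A$. The comparison with a relative tensor, which in~\cite{AGH25} is the main step of the proof, is thus a consequence of the theorem.
\end{rem}

\end{document}
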